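\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\def\U{\mathcal{U}}
\def\id{\mathrm{id}}

\title{A short proof of the coarse Baum-Connes conjecture
for Busemann spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Fukaya and Oguni that
the coarse assembly map of a proper Busemann space is an isomorphism
and that the visual boundary computes both of its sides.
Bounded coarse geometry is not required.
The main step is one Eilenberg swindle along an explicit sequence of
radial maps. Scalable spaces, coarse homotopies and barycenters
are not used. \\

\noindent
2020MSC: 58J22, 19K56.
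\end{abstract}

\section{Introduction}\label{1}
Every proper metric space $X$ has a coarse assembly map
\[
\mu(X):KX_*(X)\to K_*(C^*X)
\]
from its coarse $K$-homology to the $K$-theory of its Roe algebra
(\cite{Roe93}, \cite{H-R95}).
The coarse Baum-Connes conjecture for $X$ asserts that this map is bijective.
If $X$ is unbounded and $X\cup W$ is a coarse compactification,
both groups can be compared with the reduced $K$-homology of $W$
through the transgression map $T_W$ and the map $b_W$ of
\cite[Appendix]{H-R95}:
\[
T_W:KX_*(X)\to\widetilde K_{*-1}(W),\qquad
b_W:K_*(C^*X)\to\widetilde K_{*-1}(W).
\]

The purpose of this note is to simplify the proof of the following
result of Fukaya and Oguni (\cite[Theorem 1.1]{F-O16}).
\begin{Thm}\label{main}
For every unbounded proper Busemann space $X$,
with or without bounded coarse geometry,
adding the visual boundary $\partial_vX$ gives
a coarse compactification of $X$, and the three maps
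$\mu(X)$, $T_{\partial_vX}$ and $b_{\partial_vX}$ are isomorphisms.
\end{Thm}

The original proof factors the assembly map $A(X):K_*(X)\to K_*(C^*X)$
as $\mu(X)\circ c(X)$, where $c(X)$ is the coarsening map.
It inverts $c(X)$ by means of barycenters.
For $A(X)$ it quotes the theorem of Higson and Roe on scalable spaces
(\cite[(7.2) Theorem]{H-R95}, \cite[12.4.11 Theorem]{H-R00}),
as Willett had done for $CAT(0)$-spaces (\cite[Section 4.6]{Wil09}).
That theorem combines an Eilenberg swindle along the powers of a
contraction with the coarse homotopy invariance of $K_*(C^*X)$,
a substantial result in its own right (see \cite{H-R94}).
To apply it, one must also connect the contraction to the identity
by a coarse homotopy.
The later extension to coarsely convex spaces (\cite{F-O20}) also
relies on coarse homotopy invariance, and reduces to the case of open cones.
For spaces with coherent expanding combings, Engel and Wulff
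(\cite{E-W}) showed that the transgression map is bijective
and that $\mu(X)$ is injective.

\begin{Rem}
The key to the present proof is that the swindle alone suffices.
We replace the powers of a contraction by the radial maps
\[
f_n(x)=\frac{|x|}{|x|+n}\,x .
\]
Consecutive maps are at distance at most $1$, so the pairs
$(f_n,f_{n+1})$ take values in the $1$-neighborhood $Y$ of the diagonal
of $X\times X$. We form the infinite sum over $Y$.
The two projections $Y\to X$ turn it into the sums over $n\ge0$ and over
$n\ge1$, and they induce the same map by the five lemma.
This proves that $A(X)$ is bijective (Proposition \ref{assembly}).
Injectivity of $c(X)$ is then automatic, and surjectivity follows by coning
along geodesics, with no barycenters and no metrics on nerves
(Proposition \ref{coarsening}).

The use of contracting maps in a swindle, and the commutator estimate
that goes with it, are due to Higson and Roe.
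Sequences of maps with uniformly close steps appear in Wright's swindle
for Roe algebras (\cite{Wri05}).
We have not found the passage through $Y$ in the literature.
The results that we quote hold for all proper metric spaces.
They are (K1)--(K3) and the description of $KX_*(X)$ in Section \ref{3},
and the diagram in Section \ref{4}.
\end{Rem}

\section{Radial maps and visual boundaries of Busemann spaces}\label{2}
This section contains the geometric estimates.

\begin{Def}
A geodesic metric space $(X,d)$ is a {\it Busemann space} if
\[
d(\gamma(s),\gamma'(s))\le
(1-s)\,d(\gamma(0),\gamma'(0))+s\,d(\gamma(1),\gamma'(1))
\]
for all constant speed geodesics $\gamma,\gamma':[0,1]\to X$
and all $s\in[0,1]$.
\end{Def}
\noindent
From now on $X$ is a proper Busemann space.
By the inequality, the geodesic $s\mapsto[x,y]_s$ from $x$ to $y$ is unique,
$[x,y]_s$ is continuous in $(x,y,s)$, and closed balls $B(p,r)$ are convex.
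Fix $o\in X$ and write $|x|:=d(o,x)$ and $sx:=[o,x]_s$.
Passing from $sx$ to $ty$ through $sy$, we get
\begin{equation}\label{basic}
d(sx,ty)\le s\,d(x,y)+|s-t|\,|y|\qquad(s,t\in[0,1]).
\end{equation}

For $t\ge0$, let $\pi_t:X\to B(o,t)$ fix $B(o,t)$ and send any other point $x$
to $(t/|x|)x$. Then $\pi_t(x)$ is continuous in $(x,t)$, and
$\pi_s\circ\pi_t=\pi_{\min\{s,t\}}$.
The projective limit $\overline X:=\varprojlim B(o,t)$ along these maps is
compact and metrizable, and $X$ sits in it as a dense open set.
The {\it visual boundary} is $\partial_vX:=\overline X\setminus X$.
The projection $\overline X\to B(o,t)$ extends $\pi_t$
and is denoted by the same symbol.

A bounded continuous function $u$ on $X$ is a {\it Higson function} if,
for each $R>0$, $\sup\{|u(x)-u(y)| : d(x,y)\le R\}$ tends to $0$
as $|x|\to\infty$.
A metrizable compactification of $X$ is {\it coarse} if all its continuous
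functions restrict to Higson functions.
The next statement is known (\cite[Section 2]{F-O16}, following
\cite[Section 4.6]{Wil09}), and we include the usual argument.

\begin{Prop}\label{visual}
The compactification $\overline X$ is coarse and contractible.
\end{Prop}
\begin{proof}
For $|x|,|y|\ge t>0$, inequality (\ref{basic}) gives
$d(\pi_t(x),\pi_t(y))\le 2t\,d(x,y)/|x|$.
So $u\circ\pi_t$ is a Higson function for each $u\in C(B(o,t))$,
by uniform continuity of $u$.
Such functions are dense in $C(\overline X)$ by the Stone-Weierstrass theorem.
Hence $\overline X$ is coarse.

Define $h:\overline X\times[0,\infty]\to\overline X$ by
$h(\xi,t):=\pi_t(\xi)$ for $t<\infty$ and $h(\xi,\infty):=\xi$.
Each coordinate $\pi_s(h(\xi,t))=\pi_{\min\{s,t\}}(\pi_s(\xi))$
is continuous in $(\xi,t)$. Thus $h$ is a homotopy from the constant map $o$
to the identity.
\end{proof}

We now introduce the maps for the swindle. Put $\lambda_0:=1$ and
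\[
\lambda_n(x):=\frac{|x|}{|x|+n}\quad(n\ge1),\qquad
f_n(x):=\lambda_n(x)\,x\quad(n\ge0).
\]
Note that $f_0=\id_X$ and $0\le\lambda_{n+1}\le\lambda_n\le1$.

\begin{Lem}\label{radial}
For all $x,y\in X$ and $n\ge0$, we have
\begin{enumerate}
\item[(i)] $d(f_n(x),f_{n+1}(x))\le1$;
\item[(ii)] $d(f_n(x),f_n(y))\le(\lambda_n(x)+\lambda_n(y))\,d(x,y)$;
\item[(iii)] $n\lambda_n(x)^2\le|f_n(x)|$.
\end{enumerate}
In particular each $f_n$ is $2$-Lipschitz and proper.
\end{Lem}
\begin{proof}
The distance in (i) equals
$(\lambda_n(x)-\lambda_{n+1}(x))|x|=\lambda_n(x)\lambda_{n+1}(x)\le 1$.
Inequality (ii) follows from (\ref{basic}) and
\[
|\lambda_n(x)-\lambda_n(y)|\,|y|
=(1-\lambda_n(x))\,\lambda_n(y)\,\bigl||x|-|y|\bigr|
\le\lambda_n(y)\,d(x,y).
\]
For (iii), note that $|f_n(x)|=\lambda_n(x)^2(|x|+n)$.
Properness holds because $d(x,f_n(x))\le n$ by (i).
\end{proof}

\section{The assembly and coarsening maps for Busemann spaces}\label{3}
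Here we show that $A(X)$ is bijective and that $c(X)$ is surjective.

We first recall the setting in which $A(X)$ is defined
(\cite[Chapter 12]{H-R00}; see also \cite[Section 2]{Sie12}).
Let $Z$ be a proper metric space. A {\it $Z$-module} is a non-degenerate
representation $\rho$ of $C_0(Z)$ on a separable Hilbert space.
An operator $S$ is {\it pseudolocal} if $[S,\rho(u)]$ is compact for all
$u\in C_0(Z)$. Its {\it propagation} is the infimum of all $r\ge0$ such that
$\rho(u)S\rho(v)=0$ whenever the supports of $u$ and $v$ are more than $r$
apart. Let $D^*(Z,\rho)$ be the norm closure of the pseudolocal operators
of finite propagation.
Fix a module $\rho_Z$ which is a countably infinite multiple of a faithful one,
and put $D^*Z:=D^*(Z,\rho_Z)$. The following facts are standard.
\begin{enumerate}
\item[(K1)] There is an exact sequence, natural for continuous coarse maps,
\[
\cdots\to K_{*+1}(D^*Z)\to K_*(Z)\xrightarrow{A(Z)}K_*(C^*Z)
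\to K_*(D^*Z)\to\cdots .
\]
\item[(K2)] Properly homotopic maps induce the same map on $K_*(Z)$,
and coarse equivalences induce isomorphisms on $K_*(C^*Z)$.
\item[(K3)] For any $Z$-module $\rho$, a projection (resp.\ unitary)
$S\in D^*(Z,\rho)$ has a class $[S,\rho]$ in $K_0(D^*Z)$
(resp.\ $K_1(D^*Z)$), depending only on the unitary equivalence class
of the pair. These classes generate, and
\[
[S\oplus S',\rho\oplus\rho']=[S,\rho]+[S',\rho'],\qquad
f_*[S,\rho]=[S,\rho\circ f^*]
\]
for every continuous coarse map $f:Z\to Z'$, where $f^*u:=u\circ f$.
\end{enumerate}
Fact (K3) restates the definition of $f_*$ by covering isometries;
see the Appendix. We also need one well-known estimate.

\begin{Lem}\label{commutator}
Let $\rho$ be a $Z$-module, $S$ an operator of propagation less than $R$,
and $\epsilon>0$. If $u\in C_0(Z)$ is real and
$|u(x)-u(y)|\le\epsilon$ whenever $d(x,y)\le R$,
then $\|[\rho(u),S]\|\le4\epsilon\|S\|$.
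\end{Lem}
\begin{proof}
For $k\in\mathbb Z$, let $P_k$ be the spectral projection of $\rho$ for
the Borel set $B_k:=u^{-1}([k\epsilon,(k+1)\epsilon))$.
The finite sum $Q:=\sum_kk\epsilon P_k$ satisfies $\|\rho(u)-Q\|\le\epsilon$.
If $|j-k|\ge2$, then $B_j$ and $B_k$ are at least $R$ apart,
so $P_jSP_k=0$. Therefore
\[
[Q,S]=\epsilon\sum_kP_{k+1}SP_k-\epsilon\sum_kP_kSP_{k+1}.
\]
Each of the two sums has norm at most $\|S\|$ by orthogonality,
and $\|[\rho(u)-Q,S]\|\le2\epsilon\|S\|$.
\end{proof}

\begin{Prop}\label{assembly}
We have $K_*(D^*X)=0$. Hence $A(X)$ is an isomorphism.
\end{Prop}
\begin{proof}
Give $Y:=\{(x,y)\in X\times X : d(x,y)\le1\}$ the maximum metric.
It is a proper metric space, and the projections $p_0,p_1:Y\to X$ are
continuous coarse maps. The diagonal map $X\to Y$ is a coarse equivalence,
and the deformation $(x,y)\mapsto(x,[x,y]_s)$ shows that it is a proper
homotopy equivalence. By (K1), (K2) and the five lemma, it induces an
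isomorphism $K_*(D^*X)\to K_*(D^*Y)$.
Both projections are left inverses of the diagonal map, so
\begin{equation}\label{equal}
(p_0)_*=(p_1)_*:K_*(D^*Y)\to K_*(D^*X).
\end{equation}

By Lemma \ref{radial}, $F_n:=(f_n,f_{n+1})$ is a proper $2$-Lipschitz map
from $X$ to $Y$. For an $X$-module $\rho$ and $S\in D^*(X,\rho)$, put
\[
\sigma:=\bigoplus_{n\ge0}\rho\circ F_n^*,\qquad
S^\infty:=\bigoplus_{n\ge0}S .
\]
Then $\sigma$ is a $Y$-module, and we claim that $S^\infty\in D^*(Y,\sigma)$.
Since $S\mapsto S^\infty$ is isometric, we may assume that $S$ is pseudolocal
and has propagation less than some $R$.
Then $S^\infty$ has propagation at most $2R$.
It remains to check that
\[
[\sigma(u),S^\infty]=\bigoplus_{n\ge0}\,[\rho(u\circ F_n),S]
\]
is compact for each real compactly supported $u\in C_0(Y)$.
Every summand is compact, so we need only show that their norms tend to $0$.

Choose $M$ with $p_0(\mathrm{supp}\,u)\subset B(o,M)$.
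Suppose that $n\ge1$, $d(x,y)\le R$ and $u(F_n(x))\ne u(F_n(y))$.
Then one of $f_n(x)$, $f_n(y)$ lies in $B(o,M)$, so both lie in $B(o,M+2R)$.
Lemma \ref{radial} (iii) bounds $\lambda_n(x)$ and $\lambda_n(y)$,
hence also $\lambda_{n+1}(x)$ and $\lambda_{n+1}(y)$, by $\sqrt{(M+2R)/n}$.
Lemma \ref{radial} (ii) now gives
\[
d(F_n(x),F_n(y))\le2R\sqrt{(M+2R)/n}.
\]
As $u$ is uniformly continuous, for each $\epsilon>0$ the function
$u\circ F_n$ satisfies the hypothesis of Lemma \ref{commutator}
for all large $n$. This proves the claim.

Finally let $S$ be a projection or a unitary.
We have $\sigma\circ p_0^*=\bigoplus_{n\ge0}\rho\circ f_n^*$ and
$\sigma\circ p_1^*=\bigoplus_{n\ge1}\rho\circ f_n^*$.
Since $f_0=\id_X$, (K3) gives
\[
(p_0)_*[S^\infty,\sigma]=[S,\rho]+(p_1)_*[S^\infty,\sigma].
\]
By (\ref{equal}), $[S,\rho]=0$. So $K_*(D^*X)=0$,
and $A(X)$ is an isomorphism by (K1).
\end{proof}

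Next we recall the coarsening map (\cite[Section 3]{H-R95}).
Take an anti-\v{C}ech system $\U_1,\U_2,\ldots$ of $X$.
Each $\U_i$ is a locally finite cover by uniformly bounded non-empty open sets,
it refines $\U_{i+1}$, and the Lebesgue numbers tend to infinity.
A {\it refining map} of nerves is a simplicial map $\psi:|\U_i|\to|\U_j|$
with $U\subset\psi(U)$ for all $U\in\U_i$.
Any two are contiguous, so they induce the same map on $K$-homology, and
$KX_*(X):=\varinjlim K_*(|\U_i|)$.
A partition of unity gives a proper continuous map $\varphi_j:X\to|\U_j|$
such that every vertex with positive weight in $\varphi_j(x)$ contains $x$.
For any $j$, the map $c(X)$ is $(\varphi_j)_*$ followed by the canonical map
to the limit.
The proof below is half of the argument for \cite[(3.8) Proposition]{H-R95}
and its adaptation in \cite{F-O16}, with geodesic cones in place of barycenters.

\begin{Prop}\label{coarsening}
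The map $c(X)$ is surjective.
\end{Prop}
\begin{proof}
Fix $i$, and let $R$ bound the diameters of the members of $\U_i$.
Order $\U_i$ linearly. For each $U\in\U_i$, pick $x_U\in U$
and let $U^+$ be the closed $R$-neighborhood of $U$.
Define $g:|\U_i|\to X$ by induction over the skeleta, starting from
$g(U):=x_U$. On a simplex with last vertex $U$ and opposite face $\Delta$, put
\[
g((1-s)y+sU):=[g(y),x_U]_s\qquad(y\in\Delta,\ s\in[0,1]).
\]
This agrees with the definition on the proper faces, and $g$ is continuous.
The vertices of a simplex share a point $p$, and $g$ maps the simplex
into $B(p,R)$ because this ball is convex. Hence
\begin{equation}\label{near}
g(y)\in U^+\quad\text{for every vertex $U$ with positive weight in $y$.}
\end{equation}
A bounded set meets only finitely many of the sets $U^+$, so $g$ is proper.

Choose $j>i$ so large that each $U^+$ lies in some $\psi(U)\in\U_j$.
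This defines a refining map $\psi$. By (\ref{near}), every vertex with
positive weight in $\psi(y)$ or in $\varphi_j(g(y))$ contains $g(y)$.
So the linear homotopy between $\psi$ and $\varphi_j\circ g$ stays in $|\U_j|$.
It is proper, since the preimage of the open star of a vertex $V$ lies in
$g^{-1}(\overline V)\times[0,1]$.
Thus $\psi_*=(\varphi_j)_*\circ g_*$, and the image of $K_*(|\U_i|)$
in $KX_*(X)$ is contained in the image of $c(X)$.
Since $i$ was arbitrary, $c(X)$ is surjective.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{4}
For any coarse compactification $Z\cup W$ of an unbounded proper metric space
$Z$, we have $A(Z)=\mu(Z)\circ c(Z)$ and a commutative diagram
\[
\xymatrix{
K_*(Z)\ar[r]^{c(Z)}\ar[dr]_{\partial_W}
&KX_*(Z)\ar[r]^{\mu(Z)}\ar[d]^{T_W}
&K_*(C^*Z)\ar[dl]^{b_W}\\
&\widetilde K_{*-1}(W)&
}
\]
(\cite[Section 6 and Appendix]{H-R95}; see also \cite[Section 1.2]{F-O13}).
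Here $\partial_W$ is the connecting map in the reduced $K$-homology sequence
of the pair $(Z\cup W,W)$, whose relative group is $K_*(Z)$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $W:=\partial_vX$. By Proposition \ref{visual}, $X\cup W$ is a coarse
compactification and $\widetilde K_*(X\cup W)=0$.
So $\partial_W$ is an isomorphism.
By Proposition \ref{assembly}, $A(X)=\mu(X)\circ c(X)$ is an isomorphism.
Hence $c(X)$ is injective, and it is bijective by Proposition \ref{coarsening}.
It follows that
\[
\mu(X)=A(X)\circ c(X)^{-1},\quad
T_W=\partial_W\circ c(X)^{-1},\quad
b_W=\partial_W\circ A(X)^{-1}
\]
are isomorphisms.
\end{proof}

\appendix
\section{Covering isometries}
For convenience we match (K3) with its usual formulation.
Let $f:Z\to Z'$ be a continuous coarse map, $\rho$ a $Z$-module
and $\rho'$ a $Z'$-module. An isometry $V$ from the space of $\rho$ to that of
$\rho'$ {\it covers} $f$ if
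\begin{itemize}
\item $\rho'(u)V-V\rho(u\circ f)$ is compact for all $u\in C_0(Z')$;
\item there is $r$ such that $\rho'(u)V\rho(v)=0$ whenever
$\mathrm{supp}\,u$ and $f(\mathrm{supp}\,v)$ are more than $r$ apart.
\end{itemize}
Such a $V$ exists when $\rho'=\rho_{Z'}$ and $\rho$ is ample, that is,
$\rho(u)$ is compact only for $u=0$.
By definition, $f_*:K_*(D^*Z)\to K_*(D^*Z')$ is induced by $S\mapsto VSV^*$,
where $V$ covers $f$ from $\rho_Z$ to $\rho_{Z'}$
(\cite[Section 12.4]{H-R00}, \cite[Section 2.3]{Sie12}).

For an arbitrary $Z$-module $\rho$, cover $\id_Z$ from the ample module
$\rho\oplus\rho_Z$ to $\rho_Z$, and let $V$ be the restriction to the first
summand. Then $[S,\rho]$ is the image of the class of $S$ under the
homomorphism $D^*(Z,\rho)\to D^*Z$, $S\mapsto VSV^*$.
Any other isometry $V'$ covering $\id_Z$ from $\rho$ to $\rho_Z$ gives the same
class, because the partial isometry $V'V^*$ belongs to $D^*Z$ and intertwines
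the two homomorphisms.
Additivity follows by restricting $V$ to direct summands.
The formula for $f_*$ holds because an isometry covering $f$, composed with $V$,
covers $\id_{Z'}$ from $\rho\circ f^*$ to $\rho_{Z'}$.
For $\rho=\rho_Z^{\oplus k}$, we have $D^*(Z,\rho)=M_k(D^*Z)$ and
$[S,\rho]$ is the usual class of $S$.
As $D^*Z$ is unital, these classes generate $K_*(D^*Z)$.

\end{document}
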